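\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\SU{\mathrm{SU}}
\def\PU{\mathrm{PU}}
\def\UN{\mathrm{U}}
\def\su{\mathfrak{su}}
\def\diag{\mathrm{diag}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\ri{\mathrm{i}}
\def\rb{\mathrm{b}}
\def\loc{\mathrm{loc}}
\def\Fl{\mathrm{Fl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ws}{s}

\begin{document}

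\begin{center}
{\Large\bf Compact forms of the elliptic Ruijsenaars--Schneider system for arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the smooth compactifications of the elliptic $n$-particle Ruijsenaars--Schneider
system of type IV$_\rb$ in the center-of-mass frame. A compactification exists if and only if
the coupling $0<y<\pi$ satisfies $e^{2\ri my}\neq1$ for $m=1,\dots,n$ and the positions
interlace with their translates by $y$. It is then unique, even among all completions of the
commuting flows. This removes the restriction to type (i) couplings from the construction of
Feh\'er and G\"orbe. In the new, type (ii), cases the particles collide and the Lax matrix
extends to a real-analytic section of a non-trivial bundle of matrix algebras. The phase space
then has third Betti number at least $2$, so it is not $\CP^{n-1}$.
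\end{abstract}

\section{Introduction}
\label{sec:1}

The Ruijsenaars--Schneider (RS) systems \cite{RS,R87} are integrable relativistic deformations
of the Calogero--Moser--Sutherland systems. The elliptic one has a real form, labelled IV$_\rb$,
in which both the positions and the momenta are angles. Its Hamiltonian is
\begin{equation}
H(x,\phi)=\sum_{j=1}^n\cos\phi_j\,
\sqrt{\prod_{\ell\neq j}\ws(y)^2\big(\wp(y)-\wp(x_j-x_\ell)\big)},\qquad 0<y<\pi,
\label{H}
\end{equation}
where $n\geq2$ and $\ws$ is the elliptic analogue of the sine function. The trigonometric limit
is known as the III$_\rb$ system. The flows are incomplete, because a radicand may reach zero
in finite time. This raises the question for which couplings, and for which domains of the
positions, the center-of-mass phase space can be completed to a compact symplectic manifold.

For $0<y<\pi/n$, Ruijsenaars \cite{R95} compactified the III$_\rb$ system on $\CP^{n-1}$, and
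he indicated the elliptic analogue in \cite{R99}. Feh\'er and Klim\v c\'\i k \cite{FK} recovered
the trigonometric system by quasi-Hamiltonian reduction \cite{AMM}. Feh\'er and Kluck \cite{FKl}
then showed that this reduction gives a compact III$_\rb$ phase space $P_y$ whenever
\begin{equation}
e^{2\ri my}\neq1,\qquad m=1,\dots,n.
\label{adm}
\end{equation}
Such couplings are called \emph{admissible}. An admissible $y$ is of \emph{type (i)} if $y/\pi$
lies between two consecutive Farey fractions of order $n$ one of which has denominator $n$,
and of \emph{type (ii)} otherwise. In the type (i) cases $P_y$ is $\CP^{n-1}$. In the type (ii)
cases, which occur for all $n\geq4$, the particles can collide.

Feh\'er and G\"orbe \cite{FG} extended the trigonometric and the elliptic Lax matrix to
$\CP^{n-1}$ for all type (i) couplings, and left the existence of elliptic type (ii) systems open.
The quantizations in \cite{GH,vDG} also concern type (i) couplings. Recently, Feh\'er and Dullin
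\cite{FD} described the singular fibers of the trigonometric type (ii) systems. To our knowledge,
the elliptic problem has remained open outside the type (i) intervals. These intervals fill a
fraction at most $2(1+\log n)/n$ of $(0,\pi)$.

Here we settle the problem for all couplings, all domains and all values of the imaginary period.
Our results, with the terminology of Definition \ref{def:comp}, are as follows.
\begin{itemize}
\item For every admissible $y$, the IV$_\rb$ system and its Lax operator extend
real-analytically to $P_y$ (Theorem \ref{thm:ext}).
\item Every completion of its commuting flows, compact or not, is isomorphic to $P_y$
(Theorem \ref{thm:uniq}).
\item No other coupling and no other domain of the positions admits a compactification
(Theorem \ref{thm:class}).
\item For type (ii) couplings $P_y$ is not homotopy equivalent to any toric manifold, and the Lax
operator has no global unitary frame (Theorems \ref{thm:betti} and \ref{thm:frame}). Hence the
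range found in \cite{FG} is exactly the range in which $\CP^{n-1}$ occurs.
\end{itemize}
The construction in \cite{FG} uses coordinates in which the position matrix is diagonal, and these
break down at collisions. We instead write the elliptic Lax matrix as a convergent series in the
trigonometric Lax matrix and the position matrix. The series makes sense whether or not the
eigenvalues are distinct. The manifold $P_y$ and the facts listed in Section \ref{sec:2} are taken
from \cite{FKl,FD}. The four results are proved in Sections \ref{sec:3}--\ref{sec:6}, in the
above order.

\section{Embedding of the local phase space into the reduced double}
\label{sec:2}

This section fixes the notation, states what we mean by a compactification, and collects the
required properties of $P_y$.

Let $\wp$ have half-periods $\pi/2$ and $\omega'\in\ri\R_{>0}$, and put
\begin{equation}
\ws(z)=g(z)\sin z,\qquad
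g(z)=\prod_{m=1}^\infty\bigg[1+\frac{\sin^2z}{\sinh^2(2m|\omega'|)}\bigg].
\end{equation}
The function $g$ is entire, even, $\pi$-periodic and positive on $\R$, with $g(0)=1$. The zeros of
$\ws$ are simple and form the lattice $\Lambda=\pi\Z+2\omega'\Z$, and
\begin{equation}
\ws(z+\pi)=-\ws(z),\qquad \ws(z+2\omega')=-e^{-2\ri(z+\omega')}\ws(z).
\label{quasi-s}
\end{equation}
The trigonometric case $|\omega'|=\infty$, with $g=1$ and $\Lambda=\pi\Z$, is included throughout.
We abbreviate
\begin{equation}
q=e^{2\ri y},\qquad k=\lfloor ny/\pi\rfloor,\qquad \varepsilon=(-1)^k.
\end{equation}

The positions vary in the alcove
\begin{equation}
\cA=\{x\in\R^n\mid x_1\leq\dots\leq x_n\leq x_1+\pi,\ x_1+\dots+x_n=0\},
\end{equation}
which labels the conjugacy classes of $\SU(n)$ through $\delta(x)=\diag(e^{2\ri x_1},\dots,e^{2\ri x_n})$.
We set $x_{j+n}=x_j+\pi$ and $x_{j\ell}=x_j-x_\ell$. A \emph{collision} is an equality $x_j=x_{j+1}$.
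We say that there is a \emph{bond} from $j$ to $\ell$ if $x_\ell\equiv x_j+y\pmod\pi$.
The radicands in \eqref{H} are
\begin{equation}
U_j(x)=\prod_{\ell\neq j}f(x_{j\ell}),\qquad
f(z)=\frac{\ws(z+y)\ws(z-y)}{\ws(z)^2}=\ws(y)^2\big(\wp(y)-\wp(z)\big).
\end{equation}
A \emph{chamber} is a connected component $C$ of the set of collision-free $x\in\cA$ at which all
$U_j$ are positive. Its local phase space is $C\times\T$, where
$\T=\{e^{\ri\phi}\in\UN(1)^n\mid\prod_je^{\ri\phi_j}=1\}$, with the symplectic form
$\sum_jd\phi_j\wedge dx_j$. It carries the functions
\begin{equation}
\psi_j=\sqrt{U_j}\,e^{\ri\phi_j},\qquad
S_r=\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=r}}\ \prod_{j\in I}\psi_j
\prod_{\substack{j,\ell\in I\\j<\ell}}f(x_{j\ell})^{-1},\quad r=0,\dots,n.
\label{S}
\end{equation}
The $S_r$ are the RS integrals, for a particular choice of the local branches of the square roots,
and they Poisson commute \cite{RS,R87}. Note that $H=\Re S_1$. Pairing each $I$ with its complement
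gives $S_n=\pm1$ and $S_{n-r}=S_n\bar S_r$. Thus the real and imaginary parts of
$S_1,\dots,S_{n-1}$, which we call the \emph{Hamiltonians}, span a real vector space of dimension
at most $n-1$. From $\{x_j,\phi_\ell\}=\delta_{j\ell}-1/n$ we obtain
\begin{equation}
\{x_j,S_1\}=\ri(\psi_j-S_1/n),\qquad
\{\psi_j,\bar S_1\}=-\ri\,\frac{\partial U_j}{\partial x_j}.
\label{brackets}
\end{equation}
For the second relation, observe that for $\ell\neq j$ the bracket $\{\psi_j,\bar\psi_\ell\}$ is
a multiple of $(\partial_j+\partial_\ell)f(x_{j\ell})=0$.

\begin{definition}
\label{def:comp}
A \emph{completion} of the system on $C\times\T$ is a connected symplectic manifold containing
$C\times\T$ as an open symplectic submanifold, to which the Hamiltonians extend as smooth functions
with complete flows. A \emph{compactification} is a compact completion in which $C\times\T$ is
dense and to which the position observables $\tr\delta(x)^m$, $m\in\Z$, also extend smoothly.
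\end{definition}

If $\sin ny\neq0$, consider the polytope
\begin{equation}
\cA_y=\{x\in\cA\mid x_{j+k}\leq x_j+y\leq x_{j+k+1}\ \text{for all}\ j\},
\label{Ay}
\end{equation}
and let $\cA_y^+$ be the subset where all these inequalities are strict. There are no collisions or
bonds in $\cA_y^+$, and every other point of $\cA_y$ has a bond. The equally spaced configuration
lies in $\cA_y^+$, and there $U_j$ is a positive multiple of $\sin^2ny$. Hence $\cA_y^+$ is a chamber,
the \emph{interlacing chamber}. On $P_y^\loc=\cA_y^+\times\T$ we use the Lax matrix
\begin{equation}
L^\loc(\lambda)_{j\ell}=\frac{\ws(y)\ws(x_{j\ell}+y+\lambda)}{\ws(\lambda)\ws(x_{j\ell}+y)}\,
v_j^+v_\ell^-e^{\ri\phi_\ell},\qquad
v_j^\pm=\prod_{m\neq j}\bigg|\frac{\ws(x_{jm}\pm y)}{\ws(x_{jm})}\bigg|^{1/2}.
\label{Lloc}
\end{equation}
It is the matrix of \cite{FG} at the spectral parameter $\lambda+y$, multiplied by
$\ws(\lambda+y)/\ws(\lambda)$. Frobenius's determinant formula gives
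\begin{equation}
\det\big(\alpha-L^\loc(\lambda)\big)
=\sum_{r=0}^n(-1)^r\frac{\ws(\lambda+ry)}{\ws(\lambda)}\,S_r\,\alpha^{n-r}.
\label{char}
\end{equation}

We turn to the reduction. The double $\SU(n)\times\SU(n)=\{(A,B)\}$ carries the simultaneous
conjugation action, the moment map $\mu=ABA^{-1}B^{-1}$ and the $2$-form \cite{AMM,FK}
\begin{equation}
2\omega=\langle A^{-1}dA\stackrel{\wedge}{,}dBB^{-1}\rangle
+\langle dAA^{-1}\stackrel{\wedge}{,}B^{-1}dB\rangle
-\langle(AB)^{-1}d(AB)\stackrel{\wedge}{,}(BA)^{-1}d(BA)\rangle,
\end{equation}
where $\langle X,Y\rangle=-\frac12\tr XY$. Let $\mu_0=\diag(q,\dots,q,q^{1-n})$, let $N_y$ be the set
of pairs for which $\mu$ is conjugate to $\mu_0$, and put
\begin{equation}
P_y=N_y/\PU(n)=\mu^{-1}(\mu_0)/\UN(n)_{\mu_0}.
\end{equation}
For admissible $y$ we use the following results. Items (a)--(c) are from
\cite[Sections 2 and 3]{FKl}, in particular Theorems 6, 7, 12 and 13 there; see also the summary in
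\cite{FD}. Item (d) is from \cite[Section 3.1]{FD}, and for regular $B$ from \cite{FKl}.
\begin{itemize}
\item[(a)] The group $\PU(n)$ acts freely on $N_y$, and $P_y$ is a compact connected real-analytic
symplectic manifold of dimension $2(n-1)$. Its form pulls back to the restriction of $\omega$ to
$\mu^{-1}(\mu_0)$.
\item[(b)] The continuous map $x\colon P_y\to\cA$ defined by $B\sim\delta(x)$ has image $\cA_y$. The
open set $x^{-1}(\cA_y^+)$ is dense. It is symplectomorphic to $P_y^\loc$ through
$(x,e^{\ri\phi})\mapsto[(A^\loc,\delta(x))]$, where
\begin{equation}
A^\loc_{j\ell}=\varepsilon\,e^{-\ri x_{j\ell}}\frac{\sin y}{\sin(x_{j\ell}+y)}\,
u_j^+u_\ell^-e^{\ri\phi_\ell}
\label{Aloc}
\end{equation}
and $u_j^\pm$ is $v_j^\pm$ with $\ws$ replaced by $\sin$. We identify $P_y^\loc$ with this open set.
\item[(c)] The polytope $\cA_y$ contains a collision if and only if $y$ is of type (ii). For type (i),
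$P_y$ is $\CP^{n-1}$ with a multiple of the Fubini--Study form.
\item[(d)] For fixed $B$, the matrices $A$ with $(A,B)\in N_y$, if there are any, form one orbit of
the action $A\mapsto h_1Ah_2^{-1}$ of the pairs $h_1,h_2\in\UN(n)$ that commute with $B$ and have
equal determinants.
\end{itemize}
In \cite{FKl} the coupling is taken modulo $\pi$. Replacing $y$ by $y-\pi$ multiplies the matrix
used there by $(-1)^{n-1}$, which is only a translation in $\T$.

Two elementary facts will be used repeatedly. First, on $N_y$ the matrix
\begin{equation}
R=A-qBAB^{-1}=(\mu-q)BAB^{-1}
\label{R}
\end{equation}
has rank one, and
\begin{equation}
Be=be,\ Re=0\ \Longrightarrow\ B(Ae)=q^{-1}b\,Ae.
\label{ladder}
\end{equation}
Second, if $\zeta\in\su(n)$ commutes with $B$, then $\mu$ is constant on the curve $(Ae^{t\zeta},B)$.
Substituting its tangent vector $Y_\zeta$ into $\omega$ gives
\begin{equation}
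\omega(Y_\zeta,\cdot)=\langle\zeta,B^{-1}dB\rangle.
\label{Yzeta}
\end{equation}

\begin{lemma}
\label{lem:codim}
For admissible $y$, the set $P_y\setminus P_y^\loc$ is a finite union of submanifolds of codimension
at least $2$.
\end{lemma}

\begin{proof}
The sets and maps involved are globally subanalytic, so it suffices to add the dimensions of base and
fiber for the map $x$ over $\cA_y\setminus\cA_y^+$. By (d), a fiber consists of the points $[(Ah,B)]$
with $h\in\SU(n)$ commuting with $B$. By \eqref{Yzeta} it is isotropic, as observed in \cite{FD}, so
its dimension is at most $n-1$.

If $x_j=x_{j+1}$, then \eqref{Ay} forces $x_{j+k+1}=x_j+y$. The indices $j$, $j+1$, $j+k+1$ are then
distinct modulo $n$, since $y\notin\pi\Z$. The collisions in $\cA_y$ therefore form a set of dimension
at most $n-3$, whose preimage has dimension at most $2n-4$.

Away from collisions $x$ is smooth, and each fiber is an orbit of the torus action generated by its
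components. Over a boundary point of $\cA_y$, some non-constant affine function of $x$ attains its
minimum on $P_y$, so its Hamiltonian vector field vanishes. Both base and fiber then have dimension
at most $n-2$.
\end{proof}

\section{Global extension of the elliptic Lax matrix}
\label{sec:3}

The quotient of the entries \eqref{Lloc} and \eqref{Aloc} has neither poles nor branch points at real
positions. In this section we express it as an operation on the pair $(A,B)$.

\begin{lemma}
\label{lem:calc}
Let $F(z)=\sum_{m\in\Z}F_me^{2\ri mz}$ be holomorphic near the real axis. For $B\in\SU(n)$ and
$X\in\C^{n\times n}$, the series
\begin{equation}
F_B(X)=\sum_{m\in\Z}F_mB^mXB^{-m},\qquad F[B]=\sum_{m\in\Z}F_m\tr(B^{-m})B^m
\end{equation}
define real-analytic maps that are equivariant under conjugation. If $B=\delta(x)$, then
$F_B(X)_{j\ell}=F(x_{j\ell})X_{j\ell}$, and $F[B]$ is diagonal with the entries $\sum_\ell F(x_{j\ell})$.
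\end{lemma}

\begin{proof}
We have $F_m=O(e^{-c|m|})$ for some $c>0$. Both series therefore converge uniformly on the complex
neighborhood of $\SU(n)$ defined by $\|B^{\pm1}\|<e^{c/3}$. The other assertions hold term by term.
\end{proof}

Since $g$ is positive on $\R$, the lemma applies to the $\pi$-periodic functions
\begin{equation}
\Phi^\lambda(z)=\frac{e^{\ri z}\ws(z+y+\lambda)}{\ws(\lambda)\,g(z+y)}\quad(\lambda\notin\Lambda),
\qquad G^\pm(z)=\frac12\log\frac{g(z\pm y)}{g(z)}.
\end{equation}

\begin{definition}
\label{def:L}
The \emph{elliptic Lax operator} on $\SU(n)\times\SU(n)$ is
\begin{equation}
L(A,B|\lambda)=\varepsilon\,\exp\big(G^+[B]\big)\,\Phi^\lambda_B(A)\,\exp\big(G^-[B]\big).
\label{L}
\end{equation}
\end{definition}

\begin{theorem}
\label{thm:ext}
Let $y$ be admissible. The operator $L$ is equivariant, real-analytic in $(A,B)$ and meromorphic in
$\lambda$, and
\begin{equation}
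L(A^\loc,\delta(x)|\lambda)=L^\loc(\lambda).
\label{match}
\end{equation}
The functions $S_r$ extend real-analytically to $P_y$, where they form a Liouville integrable system.
In particular, $P_y$ is a compactification of the {\rm IV}$_\rb$ system on $P_y^\loc$.
\end{theorem}

\begin{proof}
The first assertions follow from Lemma \ref{lem:calc}, whose estimate is locally uniform in $\lambda$
for $\ws(\lambda)\Phi^\lambda$. For $B=\delta(x)$ with $x\in\cA_y^+$, the $j$-th diagonal entry of
$\exp(G^\pm[B])$ is $\sqrt{g(y)}\,v_j^\pm/u_j^\pm$; the first factor comes from the term $\ell=j$.
The $(j,\ell)$ entry of the left side of \eqref{match} is therefore
\[
g(y)\,\frac{\ws(x_{j\ell}+y+\lambda)}{\ws(\lambda)\,g(x_{j\ell}+y)}\,
\frac{\sin y}{\sin(x_{j\ell}+y)}\,v_j^+v_\ell^-e^{\ri\phi_\ell}=L^\loc(\lambda)_{j\ell}.
\]

Fix a non-real $\lambda_0\notin\R+\Lambda$. The coefficients of $\det(\alpha-L(A,B|\lambda_0))$ are
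invariant real-analytic functions, so they descend to $P_y$. By \eqref{char} and \eqref{match} they
are non-zero constant multiples of the $S_r$ on $P_y^\loc$. This extends the $S_r$. Since $P_y^\loc$
is dense, the extensions Poisson commute and \eqref{char} holds for $L$ on all of $N_y$. The position
observables extend as $\tr B^m$, and the flows are complete by compactness.

It remains to check independence. Fix $x\in\cA_y^+$. The Jacobian of $S_1,\dots,S_{n-1}$ with respect
to the angles $\phi_1+\dots+\phi_r$, $1\leq r\leq n-1$, is a Laurent polynomial on the complexification
of $\T$. In the region $|e^{\ri\phi_1}|\gg\dots\gg|e^{\ri\phi_n}|$, each $S_r$ is dominated by its term
with $I=\{1,\dots,r\}$, so the Jacobian is non-zero there. It is thus non-zero somewhere on $\T$.
By analyticity, $dS_1\wedge\dots\wedge dS_{n-1}\neq0$ on a dense open subset of $P_y$.
\end{proof}

By equivariance, $L$ is a section of the bundle of matrix algebras over $P_y$ associated with $N_y$.
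We record three identities for later use. Directly from \eqref{L},
\begin{equation}
L(Ah,B|\lambda)=L(A,B|\lambda)\,h\qquad\text{if } hB=Bh.
\label{right}
\end{equation}
We now suppress $(A,B)$. For finite $\omega'$, the relations \eqref{quasi-s} give
\begin{equation}
L(\lambda+\pi)=L(\lambda),\qquad L(\lambda+2\omega')=q^{-1}B^{-1}L(\lambda)B.
\label{quasi-L}
\end{equation}
In the trigonometric case $G^\pm=0$ and $\Phi^\lambda$ has only two Fourier modes, which gives
\begin{equation}
L(\lambda)=\varepsilon e^{-\ri y}(A+cR),\qquad c=\tfrac12(\ri\cot\lambda-1).
\label{pencil}
\end{equation}

\section{Uniqueness of the completion}
\label{sec:4}

In this section $y$ is admissible. We show that every point of $P_y$ can be reached from $P_y^\loc$
along the commuting flows, and deduce uniqueness. For the complex rational Calogero--Moser system,
the corresponding fact that the flows separate colliding particles appears in Wilson's work \cite{W}.
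The use of quasi-periodicity below is in the spirit of Krichever's analysis of elliptic spectral
curves \cite{Kr}.

\begin{lemma}
\label{lem:block}
Let $(A,B)\in N_y$, and let $\Pi$ be the orthogonal projector onto an eigenspace of $B$. If
$\Pi L(\lambda)^m\Pi$ is a scalar multiple of $\Pi$ for all $m\geq0$ and $\lambda\notin\Lambda$,
then $\Pi$ has rank one.
\end{lemma}

\begin{proof}
\emph{Elliptic case.} Let $\cK$ be the field of $\pi$-periodic meromorphic functions of $\lambda$.
On monic polynomials over $\cK$, define the multiplicative map
\[
\sigma\colon\sum_{r=0}^mc_r(\lambda)\alpha^{m-r}\longmapsto
\sum_{r=0}^mq^rc_r(\lambda+2\omega')\alpha^{m-r}.
\]
It fixes $\chi=\det(\alpha-L)$ by \eqref{quasi-L}. We claim that $\chi$ has no $\sigma$-invariant monic
factor other than $1$ and $\chi$.

Suppose that $\chi=\chi_1\chi_2$ with invariant monic factors of positive degree. At each point
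$\lambda$, the largest pole order of the coefficients of a monic polynomial is additive under products,
by Gauss's lemma. By \eqref{char}, this order for $\chi$ is at most one on $\Lambda$ and zero elsewhere.
Hence one factor, say $\chi_1$, is regular at $\lambda=0$. Being invariant and $\pi$-periodic, it has
entire coefficients. Its constant term satisfies $c_m(\lambda+2\omega')=q^{-m}c_m(\lambda)$, where
$0<m=\deg\chi_1<n$. Thus $c_m$ is bounded, hence constant, and it vanishes because $q^m\neq1$. This
contradicts $\det L=\pm\ws(\lambda+ny)/\ws(\lambda)$ and proves the claim.

Applying the claim to $\gcd(\chi,\partial_\alpha\chi)$ shows that $L$ has distinct eigenvalues over an
algebraic closure of $\cK$. Next consider the proper $L$-invariant subspace
\[
W=\{w\in\cK^n\mid\Pi L^mw=0\ \text{for all}\ m\geq0\}.
\]
The semilinear bijection $(Tw)(\lambda)=Bw(\lambda+2\omega')$ commutes with $\Pi$ and satisfies
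$LT=qTL$. It therefore preserves $W$, and the characteristic polynomial of $L|_W$ is $\sigma$-invariant.
By the claim, $W=0$. Consequently $\Pi$ annihilates no eigenvector of $L$, even over the algebraic
closure. Transposition gives the same conclusion for left eigenvectors.

A spectral projector $Q$ of $L$ is the product of a right and a left eigenvector, so $\Pi Q\Pi$ has
rank one. Since $Q$ is a polynomial in $L$, the hypothesis makes $\Pi Q\Pi$ a multiple of $\Pi$.
Hence $\Pi$ has rank one.

\emph{Trigonometric case.} Suppose that $\Pi$ has rank at least two. By \eqref{pencil},
$\Pi(z-A-cR)^{-1}\Pi$ is a multiple of $\Pi$ for small $c$ and large $z$. So is its derivative at $c=0$,
namely $\Pi(z-A)^{-1}R(z-A)^{-1}\Pi$. This matrix has rank at most one, so it vanishes. As $R$ has rank
one, either $RA^m\Pi=0$ for all $m\geq0$, or $\Pi A^mR=0$ for all $m\geq0$.

In the first case, take $e\neq0$ in the image of $\Pi$, with $Be=be$. By \eqref{ladder} and induction,
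$A^me$ is an eigenvector of $B$ with the eigenvalue $q^{-m}b$. For $m=0,\dots,n$ these eigenvalues are
distinct by \eqref{adm}, which is impossible. In the second case, the row vectors $e^\dagger A^m$ are
left eigenvectors with the eigenvalues $q^mb$, and we reach the same contradiction.
\end{proof}

\begin{proposition}
\label{prop:orbit}
Every orbit in $P_y$ of the group generated by the flows of the Hamiltonians meets $P_y^\loc$.
\end{proposition}

\begin{proof}
Choose a point of the orbit at which $B$ has the largest number of distinct eigenvalues, and represent
it by $(A,B)\in\mu^{-1}(\mu_0)$. Let $\Pi$ be a spectral projector of $B$, with eigenvalue $b$. Lift the
trajectory of a Hamiltonian $h$ through this point to $\mu^{-1}(\mu_0)$. By maximality, the
multiplicities stay constant for small times. Thus $\Pi$ and $b$ vary smoothly, and differentiating
$B\Pi=b\Pi$ gives $\Pi\dot B\Pi=\dot b\,\Pi$. For $\zeta\in\su(n)$ with $\zeta=\Pi\zeta\Pi$,
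formula \eqref{Yzeta} now yields
\[
dh(Y_\zeta)=\pm\langle\zeta,B^{-1}\dot B\rangle=0.
\]
This holds for every Hamiltonian, and $\tr L(\lambda)^m$ is a polynomial in the $S_r$. By \eqref{right},
it follows that $\tr(L(\lambda)^m\zeta)=0$ for all such $\zeta$. So $\Pi L(\lambda)^m\Pi$ is a multiple
of $\Pi$, and Lemma \ref{lem:block} shows that $\Pi$ has rank one. The orbit therefore contains
collision-free points.

Among these, choose a point $p$ with the fewest bonds. The $x_j$ are smooth near $p$. By the first
relation in \eqref{brackets}, the $\psi_j$ extend smoothly there. The second relation and
$|\psi_j|^2=U_j$ persist by continuity. Suppose that $p$ has a bond. The bonds form disjoint chains,
none of which is closed, because a closed chain of length $m\leq n$ would give $q^m=1$. Let $j$ be
the first particle of a chain. Exactly one factor in the numerator of $U_j$ vanishes at $p$, and it
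has a simple zero. Therefore
\[
\psi_j(p)=0,\qquad\{\psi_j,\bar S_1\}(p)\neq0.
\]
The flow of $\Re S_1$ or of $\Im S_1$ makes $\psi_j$ non-zero at small non-zero times. This destroys
the bond at $j$ and creates no new bond or collision, contrary to the choice of $p$. So $p$ has no
bonds, which means that $p\in P_y^\loc$.
\end{proof}

\begin{theorem}
\label{thm:uniq}
If $P$ is any completion of the system on $P_y^\loc$, then the inclusion $\iota\colon P_y^\loc\to P$
extends to a symplectomorphism $P_y\to P$ that identifies the extended Hamiltonians.
\end{theorem}

\begin{proof}
Let $\cG\subset P_y\times P$ be the closure of the graph of $\iota$. Since $P_y^\loc$ is open in $P_y$,
the part of $\cG$ above $P_y^\loc$ is just that graph.

Fix a Hamiltonian, with flows $\Fl_t$ on $P_y$ and $\Fl'_t$ on $P$. By Lemma \ref{lem:codim}, the
trajectories that meet $P_y\setminus P_y^\loc$ fill a set of measure zero. On its dense complement we
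have $\iota\circ\Fl_t=\Fl'_t\circ\iota$ for all $t$. Hence $\cG$ is invariant under
$\Fl_t\times\Fl'_t$. It follows that above the image of $P_y^\loc$ under any composition of flows,
$\cG$ is the graph of an open symplectic embedding. These images cover $P_y$ by Proposition
\ref{prop:orbit}. Thus $\cG$ is the graph of a local symplectomorphism $P_y\to P$ extending $\iota$.

A local diffeomorphism that is injective on a dense open set is injective. The image of our map is
open and compact, so it is all of the connected manifold $P$. The Hamiltonians correspond by density.
\end{proof}

\section{Classification of the compact forms}
\label{sec:5}

We now let $y\in(0,\pi)$ be arbitrary and exclude all the remaining cases. We begin with the other
chambers. These do occur: for $n=3$ and small $y$, all radicands are positive when the three particles
are within distance $y$ of each other.

\begin{proposition}
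\label{prop:chamber}
If $S_1$ is bounded on $C\times\T$ for a chamber $C$, then $\sin ny\neq0$ and $C=\cA_y^+$.
\end{proposition}

\begin{proof}
The $\sqrt{U_j}$ are Fourier coefficients of $S_1$ on $\T$, so every $U_j$ is bounded on $C$. Take
$x\in C$ and let $X\subset\R/\pi\Z$ be its set of positions. It is disjoint from $X\pm y$. Let $n_j^\pm$
be the number of points of $X\pm y$ in the gap $I_j=(x_j,x_{j+1})$. Because $U_j>0$, the function
\[
t\longmapsto\prod_{m=1}^nf(t-x_m)
\]
tends to $-\infty$ on both sides of each $x_j$. It has $n_j^++n_j^-$ zeros in $I_j$, counted with
multiplicity. This number is therefore even.

Suppose that some gap has $n_j^+=0$, and choose a shortest such gap $I_j$. If $n_j^-\geq2$, then $I_j$
contains the closure of $I_\ell-y$ for some $\ell$. Then $I_\ell-y$ contains no point of $X$, so
$n_\ell^+=0$, and $I_\ell$ is shorter than $I_j$. This is impossible, and parity gives $n_j^-=0$.
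The closure of $I_j$ thus avoids $X\pm y$. Move $x_j$ across $I_j$ towards $x_{j+1}$, keeping the other
particles fixed and then restoring the center of mass. No bond is formed, so we stay in $C$, while
$U_j\to\infty$. This is a contradiction.

Since $\sum_jn_j^+=n$, we conclude that $n_j^+=1$ for all $j$. Hence there is an integer $k'$ with
$x_{j+k'}<x_j+y<x_{j+k'+1}$ for all $j$. Summing over a period gives $k'\pi<ny<(k'+1)\pi$.
So $\sin ny\neq0$, $k'=k$ and $x\in\cA_y^+$.
\end{proof}

For the non-admissible couplings it is not enough to observe that the reduced space is singular,
since a different compactification might exist. The obstruction comes from closed chains of bonds.

\begin{proposition}
\label{prop:res}
If $y$ is not admissible and $\sin ny\neq0$, then the system on $\cA_y^+\times\T$ has no
compactification.
\end{proposition}

\begin{proof}
The order $d$ of $q$ satisfies $2\leq d<n$ and $d\nmid n$. Form a configuration $x^*$ from a regular
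$d$-gon and a regular $(n-d)$-gon in $\R/\pi\Z$, in generic relative position. Every half-open arc of
length $y$ contains exactly $dy/\pi$ vertices of the first polygon, and hence $k$ or $k+1$ points in all.
Therefore $x^*\in\cA_y$. It has no collisions. Since $q^{n-d}\neq1$, its only bonds form the closed chain
$j_1\to\dots\to j_d\to j_1$ on the $d$-gon. For $r\in\Z/d\Z$ put
\[
\beta_r=(x-x^*)_{j_{r+1}}-(x-x^*)_{j_r}.
\]
The only linear relation among these functions is $\sum_r\beta_r=0$. Each $\beta_r$ has a fixed sign
on $\cA_y^+$, because that set is connected and free of bonds.

Assume that $P$ is a compactification. The map $x$ extends to a continuous surjection $P\to\cA_y$,
which is smooth on the open set $P'$ of collision-free points. The $\psi_j$ are smooth on $P'$ by
\eqref{brackets}. The fibers of $x$ are compact, so the flows of the $x_j$ on $P'$ are complete.
By density they define an action of $\T$ that extends the translations of the momenta.

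Take $p\in P$ above $x^*$. Every $\beta_r$ has an extremum at $p$. The $\beta_r$ generate the subtorus
$\T'\subset\T$ of dimension $d-1$ that translates only $\phi_{j_1},\dots,\phi_{j_d}$, and so $\T'$ fixes
$p$. It acts faithfully on $T_pP$, since it is compact and acts freely on a dense set. In complex linear
coordinates $w$ that diagonalize this action, the quadratic Taylor terms of the $\beta_r$ have the form
\[
\hat\beta_r=\sum_ic_{ri}|w_i|^2.
\]
By faithfulness, any $d-1$ of them are linearly independent.

Near $p$ we have $|\psi_{j_r}|^2=U_{j_r}=a_r\beta_{r-1}\beta_r$, with $a_r$ smooth and non-vanishing.
Hence $\psi_{j_r}$ and its differential vanish at $p$, and its quadratic term $\hat\psi_r$ satisfies
\begin{equation}
\hat\psi_r\,\overline{\hat\psi_r}=a_r(p)\,\hat\beta_{r-1}\hat\beta_r\neq0
\label{factor}
\end{equation}
in the polynomial ring $\C[w,\bar w]$. Under $\T'$ the polynomial $\hat\psi_r$ transforms by the
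non-trivial character $e^{\ri\phi_{j_r}}$, so it is not a multiple of the invariant $\hat\beta_r$.
By \eqref{factor} and unique factorization, $\hat\beta_r$ is reducible. A reducible quadratic form has
rank at most two, so each $\hat\beta_r$ is a multiple of a single $|w_i|^2$. The relation
$\sum_r\hat\beta_r=0$ then forces two of them to be proportional, and thus $d=2$.

For $d=2$, the circle $\T'$ moves only one coordinate $w_i$, with weight $\pm1$ by faithfulness.
By \eqref{factor}, $\hat\psi_1$ is a multiple of $w_i^2$, $|w_i|^2$ or $\bar w_i^2$, so its weight is
even. But the character $e^{\ri\phi_{j_1}}$ has weight $\pm1$. This contradiction completes the proof.
\end{proof}

Combining these propositions with Theorems \ref{thm:ext} and \ref{thm:uniq}, we obtain the classification.

\begin{theorem}
\label{thm:class}
Let $n\geq2$, $0<y<\pi$ and $0<|\omega'|\leq\infty$, and let $C$ be a chamber. The system on $C\times\T$
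has a compactification if and only if $y$ is admissible and $C=\cA_y^+$. In that case $P_y$ is its only
completion, up to isomorphism.
\end{theorem}

\begin{remark}
The requirement that the position observables extend smoothly was used only in Proposition
\ref{prop:res}. Theorem \ref{thm:uniq} and Proposition \ref{prop:chamber} do not depend on it.
\end{remark}

\section{Topology of the type (ii) forms}
\label{sec:6}

By Theorem \ref{thm:uniq}, the topology of $P_y$ is determined by the local system. In this section
we show that for type (ii) couplings one can have neither the phase space $\CP^{n-1}$ nor the global
matrix form of the Lax operator obtained in \cite{FG}. The three-spheres used below are closely
related to the spherical fibers found in \cite{FD}.

\begin{theorem}
\label{thm:betti}
If $y$ is of type {\rm(ii)}, then $\dim H^3(P_y;\R)\geq2$. Consequently $P_y$ is not homotopy equivalent
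to any compact symplectic toric manifold, and the {\rm IV}$_\rb$ system on $P_y^\loc$ can be completed
on $\CP^{n-1}$ only for type {\rm(i)} among the admissible couplings.
\end{theorem}

\begin{proof}
The bi-invariant $3$-form $\eta$ on $\SU(n)$ has an equivariantly closed extension for the conjugation
action \cite[Section 2]{AMM}. Since $\PU(n)$ acts freely on $N_y$, the classes $A^*\eta$ and $B^*\eta$
in $H^3(N_y;\R)$ are pulled back from $P_y$. It is enough to show that they are linearly independent.

By (c), there is a pair $(A_0,B_0)\in N_y$ for which $B_0$ has a multiple eigenvalue. The centralizer of
$B_0$ contains a block subgroup $\SU(2)$, on which $\eta$ has non-zero integral. The maps
\[
h\longmapsto(A_0h,B_0),\qquad h\longmapsto(B_0^{-1},A_0h)\qquad(h\in\SU(2))
\]
take values in $N_y$. For the second one this follows from $\mu(B^{-1},A)=B^{-1}\mu(A,B)B$. On the first
sphere only $A^*\eta$ has non-zero integral, and on the second only $B^*\eta$ does. This proves the
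inequality. The consequences follow from Theorem \ref{thm:uniq}, because compact symplectic toric
manifolds have no cohomology in odd degrees.
\end{proof}

\begin{theorem}
\label{thm:frame}
If $y$ is of type {\rm(ii)}, then the principal bundle $N_y\to P_y$ has no continuous section.
\end{theorem}

\begin{proof}
Let $\hat N=\{(A,x)\mid x\in\cA_y,\ (A,\delta(x))\in N_y\}$. This compact semianalytic set maps onto
$\cA_y$, with connected fibers by (d). It is therefore path connected. The torus $\hat T$ of pairs of
diagonal unitary matrices with equal determinants acts on $\hat N$ by $A\mapsto h_1Ah_2^{-1}$. Following
an orbit map by $\hat N\to N_y$ gives a homomorphism
\[
\kappa\colon\pi_1(\hat T)\to H_1(N_y;\Z),
\]
which does not depend on the base point of the orbit. Let $\gamma_{j,\ell}$ be the class of the loop
$(e^{\ri tE_{jj}},e^{\ri tE_{\ell\ell}})$, $0\leq t\leq2\pi$, where $E_{jj}$ is the projector onto the
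basis vector $e_j$ and indices are taken modulo $n$.

Fix $j$ and put $\ell=j+k$. By (c) and the cyclic symmetry of $\cA_y$, there is an $x\in\cA_y$ with
$x_\ell=x_{\ell+1}$. By \eqref{Ay}, both positions equal $x_j+y$. Take $(A,x)\in\hat N$. The eigenspace
of $\delta(x)$ that contains $e_\ell$ and $e_{\ell+1}$ meets $\ker R$ in a non-zero vector $e$.
By \eqref{ladder}, $Ae$ lies in the eigenspace containing $e_j$. Acting as in (d), we can arrange that
$Ae_\ell\in\C e_j$, or alternatively that $Ae_{\ell+1}\in\C e_j$. These points of $\hat N$ are fixed by
the loops $\gamma_{j,\ell}$ and $\gamma_{j,\ell+1}$, respectively. Hence
\[
\kappa(\gamma_{j,j+k})=\kappa(\gamma_{j,j+k+1})=0\qquad\text{for all } j.
\]
The difference $\gamma_{j,\ell+1}-\gamma_{j,\ell}$ does not depend on $j$. So $\kappa$ annihilates all
such differences, and $\kappa(\gamma_{1,1})=0$.

The loop $\gamma_{1,1}$ acts by conjugation with $e^{\ri tE_{11}}$, which generates
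$\pi_1(\PU(n))=\Z/n\Z$. A section would give $N_y\cong\PU(n)\times P_y$, and then
$\kappa(\gamma_{1,1})\neq0$.
\end{proof}

For $\lambda\notin\R+\Lambda$ the function $\Phi^\lambda$ has no real zeros. Applying Lemma
\ref{lem:calc} to $1/\Phi^\lambda$, one recovers $A$ continuously and equivariantly from $L(\lambda)$
and $B$. Theorem \ref{thm:frame} therefore shows that in the type (ii) cases no pair of continuous
$n\times n$ matrix functions on $P_y$ is unitarily equivalent to $(L(\lambda),B)$ at every point.
For type (i), such a pair is provided by \cite{FG}.

\section{Conclusion and outlook}
\label{sec:7}

We have shown that the IV$_\rb$ system has a compactification exactly for the admissible couplings
and the interlacing chamber, and that this compactification is unique. The symplectic manifold $P_y$
does not depend on the imaginary period. Formula \eqref{L} thus gives an integrable deformation of each
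compact III$_\rb$ system of \cite{FKl} on its own phase space. For type (i) this is the system of
\cite{FG} on $\CP^{n-1}$. For type (ii) the commuting flows lead to collisions, and the phase space
is not toric.

Several questions remain. We have only a lower bound for one Betti number of the type (ii) spaces, and
their full cohomology would be of interest. The singular fibers of the elliptic integrals could be
compared with the trigonometric ones of \cite{FD}. It is also natural to seek a quantization of the
type (ii) systems that extends \cite{GH,vDG}. Finally, the elliptic Hamiltonians arise here by reducing
invariant functions on the double, but we have proved that they commute only after reduction. Whether
they descend from a commuting family on a larger space, with a field-theoretic meaning as asked for in
\cite{FG}, is left open.

\end{document}
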